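\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rwwkl}{\mathsf{RWWKL}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\rcolor}{\mathsf{RCOLOR}}
\newcommand{\lrcolor}{\mathsf{LRCOLOR}}

\title{On the difficulty of finding partial graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bienvenu, Patey, and Shafer constructed a recursive bipartite graph for which almost no oracle enumerates an infinite homogeneous set. They deduced that weak weak K\"onig's lemma does not imply Ramsey-type graph $2$-coloring, and thereby answered a question of Flood. Their proof combines Lebesgue density with a finite injury argument. We prove the same theorem with neither: the graph is built by one greedy rule, and the verification rests on the convergence of one series. We also give a short direct proof of their theorem that Ramsey-type graph $k$-coloring is equivalent to Ramsey-type weak K\"onig's lemma for every $k\geq3$.
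\end{abstract}

\maketitle

\section{Introduction}

\emph{Given a bipartite graph, can a machine that tosses coins find infinitely many vertices that may all receive the same color in a $2$-coloring?} Such a set of vertices is called \emph{homogeneous}. It is an infinite piece of a solution to the coloring problem, and the principle asserting that one exists is $\rcolor_2$. The study of such partial solutions began with Flood's \emph{Ramsey-type weak K\"onig's lemma} ($\rwkl$), which asks for an infinite piece of a path through a binary tree. Flood~\cite{Flood} showed that $\rwkl$ implies the existence of diagonally non-recursive functions ($\dnr$), and he asked whether the converse holds.

Bienvenu, Patey, and Shafer~\cite[Section~6]{BPS} gave a strong negative answer. They built a recursive bipartite graph for which almost no oracle enumerates an infinite homogeneous set. Hence even weak weak K\"onig's lemma ($\wwkl$), which is stronger than $\dnr$, fails to imply $\rcolor_2$, which is a consequence of $\rwkl$. Our main purpose is to give a simpler proof of this result (Theorems~\ref{thm:graph} and~\ref{thm:model} and Corollary~\ref{cor:flood} below).

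Flood and Towsner~\cite{FT} independently separated $\dnr$ from $\rwkl$ by iterated forcing. Patey~\cite{Patey} separated recursively bounded versions of $\dnr$ from $\rcolor_2$ by combining bushy tree forcing with finite injury. Neither result covers $\wwkl$. More recently, the measure-zero theorem of~\cite{BPS} has served as one of the base cases in the classification by Astor et al.\ of the problems that have typical solutions~\cite[Section~4.1]{Typ}.

The proof in~\cite{BPS} first uses Lebesgue density to reduce the theorem to a list of requirements, each bounding the success probability of one machine by $0.9$. A requirement waits for a finite set of vertices that its machine is likely to hit, locks that set, waits for a second such set, and then connects the two with whichever parity defeats more oracles. Conflicts are resolved by priority and injury.

We keep the idea of connecting two groups of finite components with the better of two parities, but our construction does not wait for these groups or protect them. At every stage it merges the components for which the measure of the newly defeated oracles, less a small cost, is largest. No oracle is newly defeated twice, so these measures have sum at most $1$. This one inequality shows both that the components are finite and that the surviving oracles form a null set. There are no requirements, locks, or injuries, and there is no threshold to be reached by Lebesgue density. Bounding the number of actions by the measure that they consume is familiar from Levin's work on completions of arithmetic~\cite{Levin} and its development by Bienvenu and Porter~\cite{BP}. Charging for changes at small numbers is familiar from cost function constructions (see~\cite{Nies}).

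We also shorten the longest argument in~\cite{BPS}, which shows that $\rcolor_3$ implies $\rwkl$ and supports the claim made there that $\rwkl$ is robust. That argument passes through a satisfiability principle and three nested kinds of widgets. We code a tree directly, using a $3\times3$ grid for each bit and two vertices for each string (Theorem~\ref{thm:three} and Corollary~\ref{cor:k} below). These two vertices, and the rotation of their colors modulo $3$, are extracted from the widgets $U$ and $D$ of~\cite[Section~5]{BPS}. We assume no result of~\cite{BPS}. In particular, the equivalence proved there between $\dnr$ and Ramsey-type weak weak K\"onig's lemma is neither used nor reproved.

Section~\ref{sec:background} defines the principles. Section~\ref{sec:two} proves the separation, and Section~\ref{sec:three}, which is independent of it, treats three or more colors. Section~\ref{sec:summary} concludes.

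\subsection{Basic notation}

We write $\omega$ for the standard natural numbers and $\Nb$ for the natural numbers of a formal theory. For a binary string $\sigma$, $|\sigma|$ is its length, $\sigma\restriction n$ is its prefix of length $n$, and $\sigma^-$ is $\sigma$ without its last bit. The prefix relation is $\preceq$. A \emph{tree} is a set of binary strings closed under prefixes. We write $W_e^X$ for the $e$th set r.e.\ in $X$ and $\mu$ for the fair-coin measure on $2^\omega$. Colorings of graphs are always proper, and a $k$-coloring takes values in $\{0,\dots,k-1\}$.

\section{Reverse mathematics background}\label{sec:background}

Our base theory is $\rca$, which provides $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. Its $\omega$-models are the \emph{Turing ideals}: the nonempty families of subsets of $\omega$ closed under join and downward under $\leq_T$. See~\cite{Simpson} for these matters.

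\begin{definition}
A set $H\subseteq\Nb$ is \emph{homogeneous} for a tree $T$, with value $t\in\{0,1\}$, if for every $N$ some $\tau\in T$ of length $N$ has $\tau(i)=t$ for all $i\in H$ below $N$. The principle $\rwkl$ says that each infinite tree has an infinite homogeneous set.
\end{definition}

\begin{definition}
A graph is \emph{locally $k$-colorable} if all its finite subgraphs have $k$-colorings. A set $H$ of vertices is \emph{$k$-homogeneous} if all finite subgraphs have $k$-colorings in which their vertices from $H$ get color $0$. The principle $\rcolor_k$ says that each infinite, locally $k$-colorable graph has an infinite $k$-homogeneous set. The principle $\lrcolor_k$ says that such a set can be found inside any given infinite set of vertices.
\end{definition}

\begin{definition}
A tree has \emph{positive measure} if, for some rational $q>0$, it contains at least $q2^n$ strings of each length $n$. The principle $\wwkl$ says that each such tree has an infinite path, and $\rwwkl$ says that each such tree has an infinite homogeneous set. The principle $\dnr$ says that for each set $Y$ some function $f$ satisfies $f(e)\neq\Phi_e^Y(e)$ for all $e$, where $\Phi_e$ is the $e$th Turing functional.
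\end{definition}

Theorem~\ref{thm:graph} needs no measure theory beyond countable additivity. To pass from it to a model we use Fubini's theorem and Kolmogorov's zero-one law: a Borel subset of $2^\omega$ that is closed under changing finitely many bits has measure $0$ or $1$.

\section{Ramsey-type graph 2-coloring and random oracles}\label{sec:two}

In this section, a homogeneous set for a graph means a $2$-homogeneous set. Such a set cannot contain both ends of a path of length $3$.

\begin{theorem}\label{thm:graph}
Some recursive bipartite graph $G$ with vertex set $\omega$ satisfies
\[
\mu\{X:\exists e\,(W_e^X\text{ is infinite and homogeneous for }G)\}=0.
\]
\end{theorem}

\begin{proof}
Combine all machines into one in the usual way, by setting $W^{0^e1X}=W_e^X$ and $W^{0^\omega}=\emptyset$. Prefixing $0^e1$ multiplies measure by $2^{-e-1}$, so it is enough to make the Borel set
\[
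\Sc=\{X:W^X\text{ is infinite and homogeneous for }G\}
\]
null. Let $W^X[s]$ be the part of $W^X$ enumerated in $s$ steps. It depends only on the first $s$ bits of $X$.

\smallskip\noindent\emph{Construction.}
Stage $s$ begins with a bipartite graph $G_s$ on $\{0,\dots,2s-1\}$, where $G_0$ is empty. A \emph{move} is a pair $(A,B)$ consisting of the two color classes of a $2$-coloring of a union of components of $G_s$. The empty move $(\emptyset,\emptyset)$ is allowed. To \emph{play} the move is to add two adjacent vertices $2s$ and $2s+1$, joining the first to every vertex of $A$ and the second to every vertex of $B$. This creates one component, with color classes $A\cup\{2s+1\}$ and $B\cup\{2s\}$, and leaves the components outside $A\cup B$ unchanged.

A move at stage $s$ \emph{catches} $X$ if $W^X[s]$ meets both $A$ and $B$. Its \emph{gain} is the measure of the set of oracles that it catches and that no previously played move caught. Its \emph{cost} is $2^{-\min(A\cup B)}$, or $0$ for the empty move. There are finitely many moves, and their gains and costs are rationals that we can compute exactly. We obtain $G_{s+1}$ by the following rule.
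\begin{center}
\emph{Play the first move that maximizes gain minus cost.}
\end{center}
Let $G=\bigcup_sG_s$. It is bipartite because every $G_s$ is, and it is recursive because every $G_s$ is an induced subgraph of it.

\smallskip\noindent\emph{Verification.}
Let $g_s$ and $c_s$ be the gain and cost of the move played at stage $s$. The empty move is always available, so $c_s\leq g_s$. The $g_s$ are measures of pairwise disjoint sets. Therefore
\begin{equation}\label{eq:sum}
\sum_sc_s\leq\sum_sg_s\leq1.
\end{equation}
A move that changes the component of an existing vertex $v$ costs at least $2^{-v}$. By~\eqref{eq:sum}, only finitely many such moves are played. Hence every component of $G$ is finite.

Playing $(A,B)$ connects each vertex of $A$ to each vertex of $B$ by a path of length $3$, so no played move catches a member of $\Sc$. Suppose that $\mu(\Sc)=\delta>0$, and fix $m$ with $2^{-m}<\delta/8$. As the components are finite, every infinite set meets a component lying entirely above $m$. By countable additivity, there is thus a finite union $P$ of components above $m$ such that
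\[
\mu\{X\in\Sc:W^X\cap P=\emptyset\}<\delta/4.
\]
For the same reason, a finite union $Q$ of components above $\max P$ satisfies the same inequality. For all large $s$, then, $P$ and $Q$ are unions of components of $G_s$, and
\begin{equation}\label{eq:both}
\mu\{X\in\Sc:W^X[s]\text{ meets both }P\text{ and }Q\}>\delta/2.
\end{equation}

Split $P$ and $Q$ into color classes $P_0,P_1$ and $Q_0,Q_1$, and at such a stage $s$ consider the moves
\[
(P_0\cup Q_0,\ P_1\cup Q_1)\qquad\text{and}\qquad(P_0\cup Q_1,\ P_1\cup Q_0).
\]
If $W^X[s]$ meets $P_i$ and $Q_j$, then the first move catches $X$ when $i\neq j$, and the second does when $i=j$. No member of $\Sc$ has been caught before, so by~\eqref{eq:both} one of the two moves has gain greater than $\delta/4$. Both cost less than $\delta/8$. The rule therefore gives $g_s\geq g_s-c_s>\delta/8$ for all large $s$, which contradicts~\eqref{eq:sum}.
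\end{proof}

The passage to a model is standard. We adjoin independent random sets, an idea that goes back to Yu and Simpson~\cite{YS} and is developed in general form in~\cite{Typ}.

\begin{theorem}\label{thm:model}
$\rca+\wwkl\nvdash\rcolor_2$, as witnessed by an $\omega$-model.
\end{theorem}

\begin{proof}
Choose $Z_0,Z_1,\ldots\in2^\omega$ independently according to $\mu$. Let $Y_k$ be the interleaving of $Z_0,\dots,Z_k$, and let $\Mc$ be the Turing ideal of sets recursive in some $Y_k$. The graph $G$ of Theorem~\ref{thm:graph} belongs to $\Mc$. Each $Y_k$ has distribution $\mu$, so almost surely $\Mc$ contains no infinite homogeneous set for $G$.

Now fix $k$ and $Y_k$. If $T\leq_TY_k$ is a tree of positive measure, then by the zero-one law almost every $Z_{k+1}$ differs in only finitely many bits from a path through $T$. That path belongs to $\Mc$. There are countably many such $T$ and countably many $k$, so by Fubini's theorem $\Mc$ almost surely satisfies $\wwkl$. Thus almost every choice gives the required model.
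\end{proof}

\begin{corollary}\label{cor:flood}
None of $\wwkl$, $\rwwkl$, and $\dnr$ implies $\rwkl$ over $\rca$.
\end{corollary}

\begin{proof}
Take the model $\Mc$ just constructed. The $2$-colorings of the initial segments of $G$ form an infinite recursive tree, and a homogeneous set for this tree is homogeneous for $G$. So $\rwkl$ fails in $\Mc$. A path through a tree computes an infinite homogeneous set for it, so $\rwwkl$ holds in $\Mc$.

For $\dnr$ we use Ku\v{c}era's observation~\cite{Kucera}. Let $Y\in\Mc$. Cut a binary sequence into consecutive blocks, the $e$th of length $e+2$, and read that block as a number $f(e)$. The sequences with $f(e)\neq\Phi_e^Y(e)$ for all $e$ are the paths through a $Y$-recursive tree of measure at least $1-\sum_e2^{-e-2}=1/2$. By $\wwkl$, one of them is in $\Mc$.
\end{proof}

\section{The strength of Ramsey-type graph 3-coloring}\label{sec:three}

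To derive $\rwkl$ from $\rcolor_3$, it is not enough that the colorings of a graph code the paths through a tree. As explained in~\cite{BPS}, a homogeneous set may consist of auxiliary vertices, so the color of each vertex must by itself reveal a bit of the path.

We store one bit in the graph $K$ on $\{0,1,2\}^2$ in which two pairs are adjacent when they differ in both coordinates. The vertices $p_a=(a,a)$ form a triangle. Call a $3$-coloring \emph{normal} if it gives each $p_a$ the color $a$. The following is a small case of a theorem of Greenwell and Lov\'asz~\cite{GL}.

\begin{lemma}\label{lem:grid}
The normal colorings of $K$ are exactly the two coordinate projections.
\end{lemma}

\begin{proof}
Both projections are normal colorings. In any $3$-coloring, two vertices of the same color share a row or a column, so each color class lies within one row or one column. There are nine vertices, so each class is a full row or column. Every row meets every column, so the classes are the three rows or the three columns. Normality determines their colors.
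\end{proof}

\begin{theorem}\label{thm:three}
$\rca\vdash\rcolor_3\rightarrow\rwkl$.
\end{theorem}

\begin{proof}
Let $T$ be an infinite tree. Colors and the subscripts of the $p_a$ are read modulo $3$. Take copies $K^0,K^1,\dots$ of $K$ that share $p_0,p_1,p_2$ and are otherwise disjoint. By Lemma~\ref{lem:grid}, the normal colorings of the first $N\geq1$ copies correspond to the strings $\tau$ of length $N$, where $\tau(i)$ is $0$ if $K^i$ is colored by the first projection and $1$ if by the second. We say that the coloring \emph{codes} $\tau$.

A string $\sigma$ of length $n$, with $1\leq n\leq N$, \emph{matches} $\tau$ if $\sigma(n-1)=\tau(n-1)$. Let $[a,b]_\sigma$ be the vertex $(a,b)$ of $K^{n-1}$ if $\sigma(n-1)=0$, and the vertex $(b,a)$ of $K^{n-1}$ otherwise. In a coloring that codes $\tau$, this vertex has color $a$ if $\sigma$ matches $\tau$ and color $b$ if not.

Put $u_\emptyset=p_0$. For every binary string $\sigma$ of length $n\geq1$, add two vertices $d_\sigma$ and $u_\sigma$, and join
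\begin{itemize}
\item $d_\sigma$ to $u_{\sigma^-}$, to $u_\sigma$, and to $[n,n-1]_\sigma$;
\item $u_\sigma$ to $[n-1,n]_\sigma$ and to $[n-1,n+1]_\sigma$;
\item $u_\sigma$ to $p_n$, if $\sigma\notin T$.
\end{itemize}
The resulting graph $G$ exists by $\Delta^0_1$ comprehension. For $N\geq1$, let $G_N$ be its finite subgraph induced by the $K^i$ with $i<N$ and the $d_\sigma,u_\sigma$ with $1\leq|\sigma|\leq N$. In a coloring that codes $\tau$, the edges to the bracketed vertices allow exactly the following colors.
\[
\begin{array}{l|c|c}
 & d_\sigma & u_\sigma\\ \hline
\sigma\text{ matches }\tau & n-1\text{ or }n+1 & n\text{ or }n+1\\
\sigma\text{ does not match }\tau & n\text{ or }n+1 & n-1
\end{array}
\]

\begin{claim*}
The strings coded by normal colorings of $G_N$ are exactly the members of $T$ of length $N$.
\end{claim*}

\begin{proof}
Suppose that a normal coloring of $G_N$ codes $\tau$. We show by induction on $n\leq N$ that $u_{\tau\restriction n}$ has color $n$. This holds for $n=0$. If $\sigma=\tau\restriction n$ and $u_{\sigma^-}$ has color $n-1$, then the first row of the table forces $d_\sigma$ to have color $n+1$, and then $u_\sigma$ to have color $n$. Thus $u_\tau$ has the same color as $p_N$, and so $\tau\in T$.

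Conversely, let $\tau\in T$ have length $N$, and color the $K^i$ so as to code $\tau$. For $\sigma$ of length $n$, with $1\leq n\leq N$, give $u_\sigma$ the color $n$ if $\sigma\preceq\tau$, the color $n-1$ if $\sigma$ does not match $\tau$, and the color $n+1$ otherwise. This respects the table. It also respects the edges to $p_n$, since all prefixes of $\tau$ are in $T$. It remains to find for each $d_\sigma$ a color missed by its three neighbors. In the first two cases there is one because $u_\sigma$ and $[n,n-1]_\sigma$ have the same color. In the third case these two vertices have colors $n+1$ and $n$, and $u_{\sigma^-}$ does not have color $n-1$ because $\sigma^-\npreceq\tau$. So $n-1$ is available.
\end{proof}

In particular, $G$ is locally $3$-colorable. Let $H$ be an infinite $3$-homogeneous set. Permuting colors shows that each $G_N$ has a normal coloring that is constant on $H\cap G_N$. A single constant $c$ works for all $N$: if each $c<3$ failed at some $N_c$, then all three would fail at $\max(N_0,N_1,N_2)$. Fix this $c$.

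Let $n\geq2$, and let $v$ be a vertex of $G_n$ outside $G_{n-1}$. Consider any normal coloring of any $G_N$ with $N\geq n$ that gives $v$ the color $c$, and let $\tau$ be the string that it codes.
\begin{itemize}
\item If $v$ is the vertex $(a,b)$ of $K^{n-1}$, then $a\neq b$, and $\tau(n-1)=0$ if and only if $c=a$.
\item If $v=u_\sigma$, then $\sigma$ matches $\tau$ if and only if $c\not\equiv n-1$.
\item If $v=d_\sigma$, then $\sigma$ matches $\tau$ when $c\equiv n-1$ and does not when $c\equiv n$. When $c\equiv n+1$, the neighbor $u_{\sigma^-}$ does not have the color $n+1\equiv|\sigma^-|-1$, so $\sigma^-$ matches $\tau$.
\end{itemize}
Thus from $v$ and $c$ alone we compute a position $i_v\in\{n-2,n-1\}$ and a bit $t_v$ such that $\tau(i_v)=t_v$ for every such coloring.

For $t<2$, let $I_t=\{i_v:v\in H\setminus G_1\text{ and }t_v=t\}$. A position $i$ can arise only from a vertex of the finite graph $G_{i+2}$. Hence $I_0$ and $I_1$ exist by $\Delta^0_1$ comprehension, and one of them, say $I_t$, is infinite. Given $N$, take a normal coloring of $G_{N+1}$ with value $c$ on $H\cap G_{N+1}$. By the claim it codes some $\tau\in T$, and $\tau(i)=t$ for all $i\in I_t$ below $N$. So $I_t$ is homogeneous for $T$.
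\end{proof}

\begin{corollary}\label{cor:k}
For each standard $k\geq3$, the principles $\rwkl$, $\lrcolor_k$, and $\rcolor_k$ are equivalent over $\rca$.
\end{corollary}

\begin{proof}
Assume $\rwkl$, and let $X$ be an infinite set of vertices of a locally $k$-colorable graph. Call an infinite $Y\subseteq X$ \emph{$j$-good} if every finite subgraph has a $k$-coloring that uses only colors below $j$ on $Y$. The set $X$ is $k$-good, and we want a $1$-good set.

Suppose that $Y=\{y_0<y_1<\cdots\}$ is $(j+1)$-good, where $1\leq j<k$. Put $\sigma$ in $T$ if the subgraph on the vertices below $y_{|\sigma|}$ has a $k$-coloring in which, for each $i<|\sigma|$, the color of $y_i$ is below $j$ if $\sigma(i)=0$ and equals $j$ if $\sigma(i)=1$. Then $T$ is an infinite tree, so it has an infinite homogeneous set $H$. If its value is $0$, then $\{y_i:i\in H\}$ is $j$-good. If its value is $1$, the same holds after exchanging the colors $0$ and $j$. Repeating this step $k-1$ times proves $\lrcolor_k$, of which $\rcolor_k$ is a special case.

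Now assume $\rcolor_k$, and let $G$ be infinite and locally $3$-colorable. Add $k-3$ vertices adjacent to each other and to all of $G$. The new graph is locally $k$-colorable, and in any $k$-coloring the added vertices leave only three colors for the rest. So the old vertices of an infinite $k$-homogeneous set form an infinite $3$-homogeneous set for $G$. This proves $\rcolor_3$, and Theorem~\ref{thm:three} gives $\rwkl$.
\end{proof}

\section{Summary and open questions}\label{sec:summary}

We have recovered two results of~\cite{BPS} in full. A single recursive instance of $\rcolor_2$ defeats almost every oracle, so that $\wwkl$ does not imply $\rcolor_2$; and $\rcolor_k$ is equivalent to $\rwkl$ for every standard $k\geq3$.

The two graphs differ in an essential way. The graph of Section~\ref{sec:three} is connected. In an infinite connected bipartite graph, by contrast, the two color classes are recursive in the graph, and one of them is an infinite homogeneous set. Our coding therefore does not adapt directly to two colors, and it does not settle the following questions from~\cite{BPS}.

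\begin{question}
Over $\rca$, is $\rwkl$ a consequence of $\rcolor_2$? Is $\dnr$?
\end{question}

\end{document}
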